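# Finite-zone tori are dense in every conformal class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Taimanov proved that every closed oriented surface of positive genus in $\mathbb R^3$ has a global Weierstrass representation. He attached a spectral curve to every torus and constructed finite-zone surfaces. We prove that, after an arbitrarily $C^\infty$-small perturbation preserving the conformal structure, the Weierstrass representation of any torus is finite-zone. This also holds for tori in $\mathbb R^4$ with trivial normal bundle. More precisely, one can prescribe which of the distant handles of the spectral curve are open. For surfaces of any genus in $\mathbb R^3$, we show that the potential can be moved into any prescribed dense linear space.

## 1. Introduction

### 1.1. Setting

For $s,t\in\mathbb C^2$ put $Js=(\bar s_2,-\bar s_1)$ and
$$s\otimes t=\tfrac12\big(i(s_1t_1+s_2t_2),\ s_2t_2-s_1t_1,\ s_1t_2+s_2t_1,\ i(s_1t_2-s_2t_1)\big)\in\mathbb C^4 .$$
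The Weierstrass representation of a conformal immersion $X$ into $\mathbb R^3$ or $\mathbb R^4$ is
$$X_z=s\otimes t,\qquad \bar\partial s=UJs,\qquad \bar\partial t=\bar UJt. \tag{1}$$
In $\mathbb R^3$ one has $s=t$, and the *potential* $U=H|X_x|/2$ is real. With $s=(\psi_1,\bar\psi_2)$, the equation for $s$ is the Dirac equation
$$\bar\partial\psi_1=U\psi_2,\qquad \partial\psi_2=-\bar U\psi_1. \tag{2}$$

Fix a torus $T=\mathbb C/\Lambda$. For $n=3,4$, let $\mathcal I_n$ be the space of smooth conformal immersions $T\to\mathbb R^n$ with trivial normal bundle, with the $C^\infty$ topology. Triviality is automatic for $n=3$. The potential of $X\in\mathcal I_n$ is a function on $T$. For $n=4$ it is unique up to a unimodular constant and a character of $T$ [T2], and this ambiguity only translates the spectrum defined next.

Let $L=\{\kappa\in\mathbb C:\operatorname{Re}(\bar\kappa\lambda)\in\pi\mathbb Z\text{ for all }\lambda\in\Lambda\}$ and
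$$M=\mathbb C^2/\{(\kappa,\bar\kappa):\kappa\in L\}\cong(\mathbb C^*)^2 .$$
The *spectrum* $\Gamma\subset M$ consists of those $(a,b)$ for which (2) has a nonzero solution equal to $e^{i(a\bar z+bz)}$ times a periodic function. It is a complex curve, locally the zero set of one holomorphic function ([T1, §3], [BPP, §2]). The genus of its normalization is the *spectral genus*. Following [T1, §4], we call $X$ *finite-zone* if the normalization is a compact connected Riemann surface with two points removed.

For $U=0$ the spectrum has a double point at $(0,\bar\kappa)$ for every $\kappa\in L$. For general $U$ and large $|\kappa|$, the piece of $\Gamma$ near this point is either smooth and connected or a pair of discs meeting in one point. We say that the *handle at $\kappa$* is *open* or *closed*, respectively.

### 1.2. Previous results

Taimanov [T1, Theorem 2] established the global representation for closed oriented $C^3$ surfaces of positive genus in $\mathbb R^3$. For arbitrary genus see Kusner–Schmitt [KuS] and Friedrich [F]. It was extended to $\mathbb R^4$ by Pedit–Pinkall [PP] (see also [T2]), and to square-integrable potentials by Schmidt [S] and Ogilvie–Schmidt [OS].

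The ends of the spectral curve were analysed by Schmidt [S] and Bohle–Pedit–Pinkall [BPP]. Algebro-geometric methods apply when only finitely many handles are open. This is known for special classes, such as tori of constant mean curvature [PS, H] and constrained Willmore tori ([S], and [B] apart from an explicitly described holomorphic class).

Density of finite-gap objects *subject to closing conditions* is known for closed curves (Grinevich [G], Klein–Kilian [KK]), where the operator is an ordinary differential operator. In two variables, Krichever [Kr] developed finite-gap approximation for scalar periodic operators, without closing conditions. To my knowledge, no density theorem was known for immersed tori.

### 1.3. New results

Let $\mathcal W=\int|H|^2d\mu$ be the Willmore energy. An immersion is *constrained Willmore* if $d\mathcal W$ vanishes on all smooth infinitesimal conformal variations.

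**Theorem 1.** *Let $n\in\{3,4\}$. Every $X\in\mathcal I_n$ is the $C^\infty$-limit of real-analytic finite-zone conformal immersions $X_j\in\mathcal I_n$ of the same torus $T$. If $X$ is not constrained Willmore, one can also require $\mathcal W(X_j)=\mathcal W(X)$.*

This follows from a stronger statement.

**Theorem 2.** *For every neighbourhood $\mathcal N$ of $X\in\mathcal I_n$ there is $N$ with the following property. Let $\mathcal S\subset\{\kappa\in L:|\kappa|>N\}$ be any set, with $\mathcal S=-\mathcal S$ if $n=3$. Then there is $X'\in\mathcal N$ whose handle at $\kappa$, for $|\kappa|>N$, is open exactly when $\kappa\in\mathcal S$.*

*If $\mathcal S$ is finite and nonempty, $X'$ is real-analytic and finite-zone, of spectral genus at least $|\mathcal S|-1$. If $X$ is not constrained Willmore, one can also require $\mathcal W(X')=\mathcal W(X)$.*

Part of the argument works in every genus. On a compact Riemann surface, fix a smooth conformal metric and use it to regard $U|dz|$ as a function.

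**Theorem 3.** *Let $\Sigma$ be a compact connected Riemann surface and $\mathcal P$ a dense linear subspace of $C^\infty(\Sigma,\mathbb R)$. Every smooth conformal immersion $\Sigma\to\mathbb R^3$ is a $C^\infty$-limit of conformal immersions of $\Sigma$ whose potentials lie in $\mathcal P$.*

For example, the potentials can be taken to be finite sums of Laplace eigenfunctions.

The proof has two parts. Section 2 shows that a perturbed potential becomes the potential of a closed surface after a correction from a fixed finite-dimensional space. Sections 3 and 4 construct nonlinear Fourier coefficients $\gamma_\kappa(U)$ that vanish exactly at the closed handles. Section 5 combines the two by a contraction argument.

The corank bound and the use of second variations in Section 2 follow ideas of Kuwert–Schätzle [KS]. The coefficients $\gamma_\kappa$ and the weighted norms are two-dimensional versions of tools used by Djakov–Mityagin [DM] and Pöschel [P]. Similar "perturbed Fourier coefficients" appear in [KK], where the idea is credited to Schmidt.

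## 2. Solving the closing conditions

In this section $X:\Sigma\to\mathbb R^n$ is a smooth conformal immersion. Either $n=3$ and $\Sigma$ is any compact connected Riemann surface, or $\Sigma=T$ and $X\in\mathcal I_4$. Fix an integer $k\ge4$.

Using the complex bilinear dot product, define a quadratic map into quadratic differentials:
$$G:H^{k+2}(\Sigma,\mathbb R^n)\to H^{k+1},\qquad G(Y)=Y_z\cdot Y_z\,dz^2 .$$
An immersion is conformal exactly when $G$ vanishes on it.

Put $\rho=X_z\cdot X_{\bar z}>0$. Write a variation as $Y=\nu+\bar wX_z+wX_{\bar z}$ with $\nu$ normal. Differentiating $X_z\cdot X_z=0$ and $\nu\cdot X_z=0$ gives
$$dG_X(Y)=2\big(\rho\,w_z-\nu\cdot X_{zz}^\perp\big)\,dz^2. \tag{3}$$
The operator $w\mapsto\rho w_z\,dz^2$ is elliptic. The annihilator of its range consists of the functionals
$$\ell_q(\phi)=\operatorname{Re}\int_\Sigma\phi\,\bar q\,\rho^{-1}dx\,dy,$$
where $q$ is a holomorphic quadratic differential. Hence $dG_X$ has closed range, and its annihilator consists of those $\ell_q$ with $\operatorname{Re}(\bar qX_{zz}^\perp)\equiv0$.

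This annihilator has real dimension at most one. On the sphere there is no nonzero $q$. In positive genus $X$ is not totally umbilic, so $X_{zz}^\perp\neq0$ on an open set. There the quotient of any two nonzero such $q$ is real-valued and meromorphic, so it is a real constant.

We treat two constraints simultaneously. Let $F=G$ or, if $X$ is not constrained Willmore and we wish to preserve the energy, let
$$F=(G,\mathcal W-\mathcal W(X)).$$
In the second case $\operatorname{ran}dF_X=\operatorname{ran}dG_X\times\mathbb R$. So in both cases $dF_X$ has corank at most one.

**Lemma 1.** *Arbitrarily close to $X$ in $H^{k+2}$ there are smooth immersions $X'$ with $F(X')=0$ and $dF_{X'}$ surjective.*

*Proof.* We may assume that $\operatorname{ran}dF_X=\ker\ell$, where $\ell=\ell_q\ne0$ acts on the $G$-component.

Take the tangential $H^{k+2}$ fields that are $L^2$-orthogonal to the kernel of $w\mapsto w_z$. Add a finite-dimensional space of smooth fields to obtain a space $\mathcal Y$ such that $dF_X:\mathcal Y\to\ker\ell$ is an isomorphism. By ellipticity, $Z\in\mathcal Y$ is smooth whenever $dF_XZ$ is smooth, and
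$$\|Z\|_{H^1}\le c\,\|dF_XZ\|_{L^2}\qquad(Z\in\mathcal Y). \tag{4}$$

Choose a chart $z=x+iy$ in which $q=dz^2$, and a smooth normal field $\nu\not\equiv0$ supported in it. Put $\nu_j=j^{-1}\cos(jx)\,\nu$. By (3), and because $d\mathcal W_X$ is integration against a smooth field, $dF_X\nu_j=O(1/j)$ in $L^2$.

By (4) there are smooth $Z_j\in\mathcal Y$ with $\|Z_j\|_{H^1}=O(1/j)$ and $Y_j=\nu_j+Z_j\in\ker dF_X$. Then $(Y_j)_z=-\frac12\sin(jx)\nu+O(1/j)$ in $L^2$, so
$$\ell(G(Y_j))\longrightarrow\tfrac18\int|\nu|^2\rho^{-1}dx\,dy>0 .$$
Using $\cos(jy)$ instead gives the opposite limit. Thus there are smooth $Y_\pm\in\ker dF_X$ with $\pm\ell(G(Y_\pm))>0$. The quadratic form $\ell\circ G$ is indefinite, hence nondegenerate, on the plane they span.

Let $\Pi$ be a bounded projection onto $\ker\ell$. For small $\tau\in\mathbb R^2$, the implicit function theorem gives $Z(\tau)\in\mathcal Y$, depending smoothly on $\tau$, with $Z(\tau)=O(|\tau|^2)$ and
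$$\Pi F(X_\tau)=0,\qquad X_\tau=X+\tau_1Y_++\tau_2Y_-+Z(\tau).$$
Since $G$ is quadratic and $\ell\circ dG_X=0$,
$$\varphi(\tau):=\ell(F(X_\tau))=\ell\big(G(\tau_1Y_++\tau_2Y_-)\big)+O(|\tau|^3).$$
By the Morse lemma there are arbitrarily small $\tau$ with $\varphi(\tau)=0$ and $d\varphi(\tau)\neq0$. For such $\tau$ we have $F(X_\tau)=0$. The map $\Pi\,dF_{X_\tau}$ is onto $\ker\ell$, and $dF_{X_\tau}$ sends some $\partial X_\tau/\partial\tau_i$ to a nonzero element of $\ker\Pi$. Hence $dF_{X_\tau}$ is surjective.

Finally, $X_\tau$ is a smooth map plus $\bar wX_z+wX_{\bar z}$, with $w\in H^{k+2}\subset C^4$. The equation $G(X_\tau)=0$ is a first-order system for $w$ with smooth coefficients. The principal part of its linearization is close to $2\rho\,\partial$, so it is elliptic. Therefore $w$ is smooth. ∎

Below, potentials are real for $n=3$ and complex for $n=4$.

**Lemma 2.** *There is a smooth map $\mathcal U$ from an $H^{k+2}$-neighbourhood of $X$ to $H^k$ such that $\mathcal U(X')$ is a potential of $X'$ whenever $X'$ is conformal, and*
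$$(dG_X,d\mathcal U_X):H^{k+2}\to H^{k+1}\oplus H^k$$
*is Fredholm.*

*Proof.* We construct $\mathcal U$ so that
$$d\mathcal U_X(Y)=\theta(Y_{z\bar z})+(\text{a compact operator applied to }Y), \tag{5}$$
where $\theta$ is a smooth bundle map that vanishes on the tangent planes and is an isomorphism on the normal spaces. By (3) and (5), $(dG_X,d\mathcal U_X)$ is then a compact perturbation of the direct sum of the elliptic operators $w\mapsto2\rho w_z$ and $\nu\mapsto\theta(\nu_{z\bar z})$. This proves the Fredholm property.

For $n=3$ take $\mathcal U(X')=X'_{z\bar z}\cdot\mathbf n'/(\sqrt2|X'_z|)$, where $\mathbf n'$ is the unit normal. The variations of $\mathbf n'$ and $|X'_z|$ involve only first derivatives of $Y$, so (5) holds.

Let $n=4$. The null vectors of $\mathbb C^4$ are exactly the vectors $s\otimes t$, and $\overline{s\otimes t}=-Js\otimes Jt$. The factors of $X_z$ span line bundles $E_1,E_2$ over $T$. The bundle $E_1\otimes E_2$ is trivial, and $JE_1\otimes E_2$ is isomorphic to the normal bundle. So both $E_i$ have degree zero, and $X_z=s_0\otimes t_0$ with smooth periodic nowhere vanishing $s_0,t_0$.

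For $X'$ near $X$, let $s$ be the contraction of the second factor of $X'_z$ with $\bar t_0/|t_0|^2$. Write $\bar\partial s=\alpha s+\mu Js$. Let $\alpha_0$ be the mean of $\alpha$, and let $\chi\in H^{k+1}$ be the mean-zero solution of $\bar\partial\chi=\alpha-\alpha_0$. Define
$$\mathcal U(X')=\mu e^{\bar\chi-\chi}.$$
The variations of $s$ and $\chi$ lie in $H^{k+1}$. Hence (5) holds, with $\theta$ equal to $e^{\bar\chi-\chi}$ times the coefficient of $Js_0\otimes t_0$ in the basis $s_0\otimes t_0$, $Js_0\otimes t_0$, $s_0\otimes Jt_0$, $Js_0\otimes Jt_0$.

If $X'$ is conformal, then $X'_z=s\otimes t$ for a unique $t$. Reality of $X'_{z\bar z}$ gives $\bar\partial t=-\alpha t+\bar\mu Jt$. Put $\chi_1=\chi+\alpha_0\bar z+\bar\alpha_0z$. The pair $(e^{-\chi_1}s,e^{\chi_1}t)$ satisfies (1) with potential $\mathcal U(X')$. ∎

**Proposition 3.** *Suppose that $dF_X$ is surjective. Put $U_0=\mathcal U(X)$, and let $\mathcal P$ be a dense real-linear subspace of $H^k$. There are a finite-dimensional space $E\subset\mathcal P$ and smooth maps $\xi\mapsto X(\xi)\in H^{k+2}$ and $\xi\mapsto e(\xi)\in E$, defined near $0\in H^k$, such that $X(0)=X$, $e(0)=0$ and*
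$$F(X(\xi))=0,\qquad\mathcal U(X(\xi))=U_0+\xi+e(\xi).$$
*If this potential is smooth or real-analytic, so is $X(\xi)$.*

*Proof.* By Lemma 2, $d\mathcal U_X(\ker dF_X)$ is closed and of finite codimension in $H^k$. Since $\mathcal P$ is dense, it contains a finite-dimensional complement $E$. The map
$$(X',e)\mapsto\big(F(X'),\ \mathcal U(X')-U_0-e\big)$$
is then a submersion of Hilbert spaces at $(X,0)$. Evaluate a smooth local right inverse at $(0,\xi)$. The last assertion follows from smooth or analytic regularity for the linear elliptic systems in (1). ∎

*Proof of Theorem 3.* It suffices to approximate in $H^{k+2}$ for every $k$. Take $F=G$. By Lemma 1 we may assume that $dG_X$ is surjective. Choose $U_j\in\mathcal P$ converging to $U_0$. Then $X(U_j-U_0)\to X$, and the potentials $U_j+e(U_j-U_0)$ lie in $\mathcal P$. ∎

## 3. Nonlinear Fourier coefficients

From now on $\Sigma=T$. For $m\in L$ put $e_m=e^{i(\bar mz+m\bar z)}$ and $\langle m\rangle=1+|m|$. Write $f=\sum\hat f(m)e_m$ and $[f]=\hat f(0)$. The operators $P=-i\bar\partial$ and $Q=-i\partial$ multiply $e_m$ by $m$ and $\bar m$, respectively.

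A *weight* is an even function $\omega:L\to[1,\infty)$ with $\omega(m+m')\le\omega(m)\omega(m')$. For $j=3,4$ put
$$\|f\|_{j,\omega}=\sup_m\,\langle m\rangle^j\omega(m)|\hat f(m)| .$$
Since $\sum_{m'}\langle m-m'\rangle^{-j}\langle m'\rangle^{-j}\le c\langle m\rangle^{-j}$ for $j>2$, we have
$$\|fg\|_{j,\omega}\le c\|f\|_{j,\omega}\|g\|_{j,\omega}. \tag{6}$$
Write $\|\cdot\|_\omega=\|\cdot\|_{4,\omega}$, and omit $\omega$ when $\omega\equiv1$.

Constants $c$ depend only on $L$. Constants $c_r$ and $N(r)$ depend only on $L$ and $r$, and **not on $\omega$ or $\kappa$**. We enlarge them finitely many times.

### 3.1. Reduction to a $2\times2$ determinant

Substituting $\psi=e^{i(a\bar z+bz)}(f,ig)$ in (2) gives
$$(P+a)f=Ug,\qquad(Q+b)g=Vf,$$
with $V=\bar U$. For the moment, let $U$ and $V$ be independent complex functions with $\|U\|_\omega,\|V\|_\omega\le r$.

Fix a basis $\kappa_1,\kappa_2$ of $L$ and put
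$$\Omega_\vartheta=\{x_1\kappa_1+x_2\kappa_2:|x_1|,|x_2|<\vartheta\},\qquad\mathcal D_\vartheta=\{p=(a,\beta):a,\bar\beta\in\Omega_\vartheta\}.$$
For $\kappa\in L$ set $b=\bar\kappa+\beta$, $g=e_{-\kappa}h$, $u=Ue_{-\kappa}$ and $v=Ve_\kappa$. The system becomes
$$(P+a)f=uh,\qquad(Q+\beta)h=vf. \tag{7}$$

Let $p\in\mathcal D_{3/4}$. Let $R=R_a$ and $S=S_\beta$ be the Fourier multipliers with symbols $(m+a)^{-1}$ and $(\bar m+\beta)^{-1}$ for $m\neq0$, and $0$ for $m=0$. Both symbols are bounded by $c/\langle m\rangle$. The symbols of $e_\kappa Re_{-\kappa}$ and $e_{-\kappa}Se_\kappa$ are therefore bounded by $c/\langle m\mp\kappa\rangle\le c\langle m\rangle/\langle\kappa\rangle$. Thus
$$\begin{aligned}\|Rf\|_{4,\omega}+\|Sf\|_{4,\omega}&\le c\|f\|_{3,\omega},\\ \|e_\kappa Re_{-\kappa}f\|_{3,\omega}+\|e_{-\kappa}Se_\kappa f\|_{3,\omega}&\le c\langle\kappa\rangle^{-1}\|f\|_{4,\omega}.\end{aligned} \tag{8}$$
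By (6) and (8), the operators
$$K=RuSv=RU(e_{-\kappa}Se_\kappa)V,\qquad K'=SvRu=SV(e_\kappa Re_{-\kappa})U$$
have norm at most $c_r/\langle\kappa\rangle$ with respect to $\|\cdot\|_\omega$.

For $|\kappa|>N(r)$ we can therefore define $f_*=\sum_{j\ge0}K^j1$ and $h_*=\sum_{j\ge0}K'^j1$. Both are within $c_r/\langle\kappa\rangle$ of $1$ in $\|\cdot\|_\omega$. Put
$$A=a-[uSvf_*],\quad B=\beta-[vRuh_*],\quad C=[uh_*],\quad D=[vf_*],$$
and $\Delta=AB-CD$. We add a subscript $\kappa$ when needed.

With $f_0=[f]$ and $h_0=[h]$, the nonconstant Fourier modes of (7) say that $f=f_0+Ruh$ and $h=h_0+Svf$. The unique solution of these two equations is
$$f=f_0f_*+h_0Ruh_*,\qquad h=h_0h_*+f_0Svf_* .$$
The constant modes then say that $Af_0=Ch_0$ and $Bh_0=Df_0$. Hence, for smooth $U$ and $V=\bar U$,
$$(a,\bar\kappa+\beta)\in\Gamma\iff\Delta_\kappa(a,\beta)=0. \tag{9}$$

Since $C=\widehat{Uh_*}(\kappa)$ and $D=\widehat{Vf_*}(-\kappa)$, estimates (6) and (8) give
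$$|A-a|+|B-\beta|\le\frac{c_r}{\langle\kappa\rangle},\qquad|C-\hat U(\kappa)|+|D-\hat V(-\kappa)|\le\frac{c_r}{\langle\kappa\rangle^5\omega(\kappa)}. \tag{10}$$
These four differences are holomorphic in $(p,U,V)$. By Cauchy's estimates, their first and second $p$-derivatives satisfy the same bounds on $\overline{\mathcal D_{2/3}}$.

Consequently $p\mapsto p-(A,B)(p)$ is a contraction of $\overline{\mathcal D_{2/3}}$. So $A$ and $B$ have a unique common zero $p_\kappa$ there. It satisfies $|p_\kappa|\le c_r/\langle\kappa\rangle$ and depends holomorphically on $(U,V)$. None of these objects depends on $\omega$.

**Definition.** For $V=\bar U$, put $\gamma_\kappa(U)=C_\kappa(p_\kappa)$ and $\varrho_\kappa(U)=\gamma_\kappa(U)-\hat U(\kappa)$.

### 3.2. Properties of the coefficients

**Lemma 4.** *Let $\|U\|_\omega,\|U'\|_\omega\le r$ and $|\kappa|>N(r)$. Then*
$$|\varrho_\kappa(U)|\le\frac{c_r}{\langle\kappa\rangle^5\omega(\kappa)},\qquad|\varrho_\kappa(U)-\varrho_\kappa(U')|\le\frac{c_r\|U-U'\|_\omega}{\langle\kappa\rangle^5\omega(\kappa)}. \tag{11}$$
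*Moreover $D_\kappa(p_\kappa)=\overline{\gamma_\kappa(U)}$. If $U$ is real, then $\gamma_{-\kappa}(U)=\overline{\gamma_\kappa(U)}$.*

*Proof.* The first bound follows from (10). For the second, apply Cauchy's estimate to the holomorphic function $(U,V)\mapsto C(p_\kappa)-\hat U(\kappa)$ on the ball of radius $r+1$.

When $V=\bar U$ we have $v=\bar u$. Also $\overline{R_af}=-S_{-\bar a}\bar f$ and $\overline{S_\beta f}=-R_{-\bar\beta}\bar f$. With the involution $\iota(a,\beta)=(-\bar\beta,-\bar a)$, this gives
$$\overline{f_*(p)}=h_*(\iota p),\qquad\overline{A(p)}=-B(\iota p),\qquad\overline{D(p)}=C(\iota p).$$
By uniqueness $\iota p_\kappa=p_\kappa$, and so $D(p_\kappa)=\bar\gamma_\kappa$.

If $U$ is real, replacing $\kappa$ by $-\kappa$ interchanges $u$ and $v$. With respect to the bilinear form $[fg]$, multiplication operators are symmetric, while $R_a^{\mathsf T}=-R_{-a}$ and $S_\beta^{\mathsf T}=-S_{-\beta}$. Transposing each term of the defining series gives
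$$A_{-\kappa}(-p)=-A_\kappa(p),\qquad B_{-\kappa}(-p)=-B_\kappa(p),\qquad C_{-\kappa}(-p)=D_\kappa(p).$$
Hence $p_{-\kappa}=-p_\kappa$ and $\gamma_{-\kappa}=D_\kappa(p_\kappa)=\bar\gamma_\kappa$. ∎

**Lemma 5.** *Let $\|U\|<\infty$. If $\gamma_\kappa(U)$ decays faster than every power of $|\kappa|$, then $U$ is smooth. If $\gamma_\kappa(U)=0$ for all large $|\kappa|$, then $U$ is real-analytic.*

*Proof.* In the first case, (11) shows that finiteness of $\|U\|_\omega$ for $\omega=\langle\cdot\rangle^j$ implies finiteness for $\omega=\langle\cdot\rangle^{j+1}$. Induction gives smoothness.

In the second case put $r=2\|U\|+1$. Choose $N_1\ge N(r)$ such that $c_r/N_1\le r/2$ and $\gamma_\kappa=0$ for $|\kappa|>N_1$. Choose $\epsilon>0$ with $e^{\epsilon N_1}\le2$. For $\tau\ge0$ consider the weight
$$\omega_\tau(m)=\exp\min(\epsilon|m|,\tau).$$
The function $\varphi(\tau)=\|U\|_{\omega_\tau}$ is finite and continuous, and $\varphi(0)<r$.

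Suppose $\varphi(\tau)\le r$. The modes $|m|\le N_1$ contribute at most $2\|U\|$ to the supremum defining $\varphi(\tau)$. By (11), the other modes contribute at most $r/2$. So $\varphi(\tau)<r$. By continuity, $\varphi(\tau)<r$ for every $\tau$. Letting $\tau\to\infty$ shows that $\hat U$ decays exponentially. ∎

## 4. The coefficients detect the handles

Fix $\delta>0$ such that $\Omega_{1/2}$ contains the closed disc of radius $2\delta$ about $0$. The bidiscs $\{|a|<\delta,\ |b-\bar\kappa|<\delta\}$, $\kappa\in L$, embed disjointly in $M$. The handle at $\kappa$ is the part $\Gamma_\kappa$ of $\Gamma$ in the corresponding bidisc.

**Proposition 6.** *Let $U$ be smooth with $\|U\|\le r$. For sufficiently large $N(r)$, the handles with $|\kappa|>N(r)$ have the following properties.*

1. *If $\gamma_\kappa\ne0$, then $\Gamma_\kappa$ is smooth and connected. If $\gamma_\kappa=0$, it is the union of a graph over the $a$-disc and a graph over the $\beta$-disc, meeting in one point.*
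2. *If at least $d\ge1$ of these handles are open, the normalization of $\Gamma$ is connected and has genus at least $d-1$.*
3. *If only finitely many are open, the normalization is compactified by adding two points.*

*Proof.* Put $\epsilon=1/\langle\kappa\rangle$. Implied constants depend only on $L$ and $r$. By (10), $\Delta-a\beta=O(\epsilon)$ in $C^2(\overline{\mathcal D_{2/3}})$. We may assume that $|\Delta-a\beta|<\delta^2/8$. Rouché's theorem then gives:

$(*)$ For $\bar\beta\in\overline{\Omega_{1/2}}$ with $|\beta|>\delta/2$, the function $\Delta(\cdot,\beta)$ has exactly one zero in $\overline{\Omega_{1/2}}$. This zero is simple and satisfies $|a|<\delta/4$. The same holds with the roles of $a$ and $\beta$ interchanged.

*Part 1.* By $(*)$, the parts of $\Gamma_\kappa$ where $|\beta|>\delta/2$ and where $|a|>\delta/2$ are two disjoint graphs over annuli. Call them the *collars*. Their complement in $\Gamma_\kappa$ is compact, so every irreducible component of $\Gamma_\kappa$ contains a collar.

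Suppose that $\Gamma_\kappa$ is reducible. Then it has exactly two components. The one containing the first collar lies in $|a|\le\delta/2$, and projects properly and with degree one to the $\beta$-disc. It is therefore a graph $a=\phi_1(\beta)$ with $|\phi_1|\le\delta/2$. Likewise the other is a graph $\beta=\phi_2(a)$ with $|\phi_2|\le\delta/2$. Rouché's theorem applied to $a-\phi_1(\phi_2(a))$ shows that they meet exactly once. In particular, a smooth $\Gamma_\kappa$ is irreducible, hence connected.

It remains to prove that $\Gamma_\kappa$ is reducible when $\gamma_\kappa=0$ and smooth when $\gamma_\kappa\ne0$.

Let $\gamma_\kappa=0$. By Lemma 4, all of $A,B,C,D$ vanish at $p_\kappa$, so $\Delta$ and $d\Delta$ vanish there. With $(\zeta_1,\zeta_2)=p-p_\kappa$, Taylor's formula gives, throughout the bidisc,
$$\Delta=\zeta_1\zeta_2+O(\epsilon)(|\zeta_1|^2+|\zeta_2|^2).$$
Thus $\Gamma_\kappa\setminus\{p_\kappa\}$ avoids the set $|\zeta_1|=|\zeta_2|$. The two collars lie on opposite sides of this set. So $\Gamma_\kappa\setminus\{p_\kappa\}$ is disconnected, and $\Gamma_\kappa$ is reducible.

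Let $\gamma=\gamma_\kappa\neq0$, and suppose that $d\Delta=0$ at a point $p$ of the bidisc. There $B\,dA+A\,dB=C\,dD+D\,dC$. Since $d(A,B)=\mathrm{Id}+O(\epsilon)$ and $dC,dD=O(\epsilon)$, we obtain
$$|A|+|B|\le O(\epsilon)(|C|+|D|).$$
The same derivative bounds give
$$|C-\gamma|+|D-\bar\gamma|\le O(\epsilon)|p-p_\kappa|\le O(\epsilon)(|A|+|B|).$$
Together these imply $|A|+|B|=O(\epsilon)|\gamma|$ and $\Delta(p)=-|\gamma|^2(1+O(\epsilon^2))\ne0$. Hence $\Gamma_\kappa$ is smooth.

*The two sheets.* Choose an integer $j$, depending only on $L$ and $r$, such that the preceding arguments apply to all $\kappa\notin\Omega_{j+1/2}$. Enlarge $N(r)$ so that $|\kappa|>N(r)$ implies $\kappa\notin\Omega_{j+1/2}$. The set
$$\mathcal O=\{\zeta\in\mathbb C\setminus\overline{\Omega_{j+1/2}}:\operatorname{dist}(\zeta,L)>\delta/2\}$$
is connected. In $M$ we have $(a,\bar\kappa+\beta)=(a-\kappa,\beta)$. So by (9) and $(*)$, $\Gamma$ contains two disjoint holomorphic graphs consisting of smooth points:
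$$\Gamma^+=\{(\phi^+(b),b):\bar b\in\mathcal O\},\qquad\Gamma^-=\{(a,\phi^-(a)):a\in\mathcal O\},\qquad|\phi^\pm|<\delta/4 .$$

Every point of $M$ has a representative $(a,\bar\kappa+\beta)$ with $(a,\beta)\in\overline{\mathcal D_{1/2}}$. The points with $\kappa\in\Omega_{j+1/2}$ form a compact set. By $(*)$, the part of $\Gamma$ outside this set is covered by $\Gamma^+$, $\Gamma^-$ and the handles $\Gamma_\kappa$ with $\kappa\notin\Omega_{j+1/2}$. Each such handle meets $\Gamma^+$ in one collar and $\Gamma^-$ in the other.

*Part 2.* Since $(\mathbb C^*)^2$ contains no compact curve, every component of the normalization contains $\Gamma^+$ or $\Gamma^-$. One open handle joins the two sheets, which proves connectedness. Given $d$ open handles, cut $d-1$ of them along the core circle of a collar. The surface stays connected through the remaining handle, so its genus is at least $d-1$.

*Part 3.* Enlarge $j$ so that all handles outside $\Omega_{j+1/2}$ are closed. By part 1, $\phi^\pm$ extend holomorphically across all the omitted discs. Outside a compact set, the normalization therefore consists of a punctured neighbourhood of $b=\infty$ and a punctured neighbourhood of $a=\infty$. Add these two points, with local coordinates $1/b$ and $1/a$. ∎

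## 5. Proof of Theorems 1 and 2

Choose $k\ge4$ and an open $H^{k+2}$-ball $\mathcal B$ about $X$ such that every smooth conformal map in $\mathcal B$ belongs to $\mathcal N$. Choose $F$ as in Section 2. By Lemma 1 we may replace $X$ by a smooth point of $\mathcal B\cap F^{-1}(0)$ at which $dF$ is surjective.

Apply Proposition 3 with $\mathcal P$ the trigonometric polynomials, real ones if $n=3$. All elements of $E$ have frequencies in some disc $|m|\le N_E$. Put
$$U(\xi)=U_0+\xi+e(\xi),\qquad\omega(m)=\langle m\rangle^k,\qquad r=\|U_0\|_\omega+1 .$$
The norm $\|\cdot\|_\omega$ dominates the $H^k$ norm, and $E$ is finite-dimensional. So there are $\eta>0$ and $\lambda\ge1$ such that, on the ball $\|\xi\|_\omega\le\eta$:

- $X(\xi)$ is defined and lies in $\mathcal B$;
- $\|U(\xi)\|_\omega<r$;
- $\xi\mapsto U(\xi)$ is $\lambda$-Lipschitz for $\|\cdot\|_\omega$.

Since $U_0$ is smooth, we can choose $N\ge\max(N_E,N(r))$ with
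$$\sup_{|\kappa|>N}\langle\kappa\rangle^{k+4}|\hat U_0(\kappa)|\le\frac\eta3,\qquad\frac{c_r}N\le\frac\eta3,\qquad\frac{\lambda c_r}N\le\frac12. \tag{12}$$

Given $\mathcal S$, put $\sigma_\kappa=\eta'e^{-|\kappa|}$ for $\kappa\in\mathcal S$ and $\sigma_\kappa=0$ otherwise. Take $\eta'>0$ so small that $\langle\kappa\rangle^{k+4}\sigma_\kappa\le\eta/3$ for all $\kappa$.

Let $\mathcal Z$ be the set of $\xi$ with $\|\xi\|_\omega\le\eta$ and $\hat\xi(m)=0$ for $|m|\le N$, where $\xi$ is real if $n=3$. This is a complete metric space. Define
$$\Phi(\xi)=\sum_{|\kappa|>N}\Big(\sigma_\kappa-\hat U_0(\kappa)-\varrho_\kappa(U(\xi))\Big)e_\kappa .$$
For $n=3$, the function $\Phi(\xi)$ is real by Lemma 4 and the symmetry of $\mathcal S$. By (11) and (12), $\Phi$ maps $\mathcal Z$ into itself and has Lipschitz constant at most $1/2$.

Let $\xi$ be its fixed point, and put $U=U(\xi)$ and $X'=X(\xi)$. Since $e(\xi)$ has no frequencies beyond $N$,
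$$\gamma_\kappa(U)=\hat U_0(\kappa)+\hat\xi(\kappa)+\varrho_\kappa(U)=\sigma_\kappa\qquad(|\kappa|>N).$$

By Lemma 5, $U$ is smooth, and it is real-analytic if $\mathcal S$ is finite. By Proposition 3 the same holds for $X'$, and $F(X')=0$. Thus $X'\in\mathcal N$, and its Willmore energy is unchanged if $\mathcal W$ was included in $F$.

By Proposition 6(1), the open handles beyond $N$ are exactly those in $\mathcal S$. If $\mathcal S$ is finite and nonempty, parts 2 and 3 show that $X'$ is finite-zone, of spectral genus at least $|\mathcal S|-1$. This proves Theorem 2.

Theorem 1 follows by taking $\mathcal S=\{\kappa,-\kappa\}$ with $|\kappa|>N$, and letting $\mathcal N$ run through a countable neighbourhood basis of $X$. ∎

## 6. Consequences

**Corollary 7.**

1. *For every $d$, finite-zone tori of spectral genus at least $d$ are dense in $\mathcal I_n$. Tori of infinite spectral genus form a residual subset of $\mathcal I_n$.*
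2. *Every $C^m$ immersion of a torus in $\mathbb R^3$, $m\ge1$, is a $C^m$-limit of reparametrized finite-zone tori. If it is an embedding, the approximants can be taken embedded and isotopic to it.*

*Proof.* For part 1, apply Theorem 2 with $d<|\mathcal S|<\infty$. The conditions $\|U\|<r$ and $\gamma_\kappa(U)\ne0$ for $\kappa\in\mathcal S$ persist under small perturbations of the immersion. By Proposition 6(2), the tori of spectral genus at least $d$ therefore contain an open dense set. Intersect these sets over $d$.

For part 2, approximate by smooth immersions, uniformize their induced metrics, and apply Theorem 1. Embeddedness and isotopy type are stable under $C^1$-small perturbations. ∎

Throughout, "finite-zone" refers to the normalization of $\Gamma$. The curve $\Gamma$ itself is singular, and we do not claim that the approximants are given by the theta formulas for nonsingular curves in [T1, §4].
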